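\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bc}{{\mathbf b}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entropy decay without diagonal dominance]{Asymptotically sharp entropy decay for finite-volume schemes of Fokker--Planck equations without diagonal dominance}
\author{Claude}
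\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite-volume scheme for Fokker--Planck equations on rectangular grids is analyzed. For every $\kappa$-convex potential with Lipschitz continuous gradient, a logarithmic Sobolev inequality with constant $\kappa-O(h)$ is proved, where $h$ is the grid size. It implies exponential decay in the $\phi$-entropy with the rate $2\kappa-O(h)$. This removes the diagonal dominance condition from a theorem of J\"ungel and Schuh and recovers the Bakry--Emery rate as $h\to0$. The error term is explicit and independent of the size of the domain. It is also independent of the dimension for the Poincar\'e inequality and, under an operator-norm bound on the discrete Hessian, for all entropies. An example shows that the order of the dimension-free error is optimal. The proof combines two Bochner-type estimates with stochastic localization.
\end{abstract}

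\maketitle

\section{Introduction}

Solutions to a Fokker--Planck equation with a $\kappa$-convex potential converge to equilibrium in entropy with the rate $2\kappa$, in every dimension and on every convex domain \cite{BaEm85}. It is natural to ask whether a finite-volume scheme has the same property, up to an error that vanishes with the grid size. This is known for additive potentials, for which the problem splits into one-dimensional ones \cite{MaMa16,Mie13}. J\"ungel and Schuh \cite{JuSc24} treated non-additive potentials by a coupling method. They need a strictly diagonally dominant Hessian, and their rate is determined by the gap in the diagonal dominance. In this paper, we show for the same scheme that strong convexity suffices on fine grids and that the rate is at least $2\kappa-O(h)$.

\subsection{The setting}

Let $\sigma>0$ and $D=[-K,K]^d$. We consider
$$
  \pa_t u=\sigma^2\Delta u+\diver(u\na V)\quad\mbox{in }D
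$$
with no-flux boundary conditions. The cube $D$ is divided into cells of side length $h$, whose centers form the grid $\K_h$. The scheme of \cite{JuSc24} is the forward equation of the Markov chain with generator
\begin{equation}\label{1.L}
  \L_hf(i)=\sum_{\gamma\in G_i}c(i,\gamma)\big(f(\gamma i)-f(i)\big),\quad
  c(i,\gamma)=\frac{\sigma^2}{h^2}e^{-(V^h(\gamma i)-V^h(i))/(2\sigma^2)}.
\end{equation}
Here, $G_i$ consists of those moves $\pm_j:i\mapsto i\pm he_j$ that stay in $\K_h$, and $V^h(i)$ is the average of $V$ over the cell with center $i$. We write $m_h$ for the invariant measure, $S_t=e^{t\L_h}$ for the semigroup, and $\cE$ for the Dirichlet form; see Section \ref{sec.def}.

\subsection{Main results and key ideas}

Suppose that $\kappa I\le\mathrm{D}^2V\le LI$ with $\kappa>0$. Let $M$ be the largest operator norm of the matrices of mixed second difference quotients of $V^h$, defined in \eqref{2.M}. It always holds that $M\le(d-1)(L-\kappa)$, and $M$ is bounded independently of $d$ in many cases, for instance by $2(L-\kappa)$ for all quadratic potentials. Set
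\begin{equation}\label{1.lam}
  \lambda_h=\kappa-\big(50L^{3/2}+11\kappa M^{1/2}\big)\frac{h}{\sigma}.
\end{equation}
Our main result (Theorem \ref{thm.main}) is the logarithmic Sobolev inequality
$$
  \lambda_h\Ent_{m_h}(g^2)\le2\cE(g,g).
$$
It is stronger than the modified logarithmic Sobolev inequality, and it yields
\begin{equation}\label{1.decay}
  \cH^\phi(S_tf|m_h)\le e^{-2\lambda_ht}\cH^\phi(f|m_h)\quad\mbox{for }f\ge0,\ t\ge0
\end{equation}
for all $\phi$-entropies considered in \cite{JuSc24}. For the Poincar\'e inequality, the constant $M$ is not needed (Theorem \ref{thm.gap}). The loss of order $h$ cannot be avoided in a bound that is uniform in $d$ and $K$ (Theorem \ref{thm.opt}). We also obtain entropy contraction for the explicit Euler scheme (Theorem \ref{thm.euler}).

The main difficulty is that the entries of the discrete Hessian of $V^h$ are averages of $\mathrm{D}^2V$ over different sets, so the convexity of $V$ cannot be applied to this matrix directly. Our first idea is to compare \eqref{1.L} with a chain whose conductances are given by the averages of $V$ over the \emph{faces} of the cells. In the Bochner formula for this chain, the mixed terms combine in each cell to the off-diagonal part of $\int\langle\Xi,\mathrm{D}^2V\,\Xi\rangle$, where $\Xi$ is a multiple of the Raviart--Thomas interpolant \cite{RaTh77} of the numerical flux. Convexity can now be used pointwise, and only a one-dimensional inequality remains. This gives the Poincar\'e inequality.

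The second idea is to differentiate $\cE(\sqrt{S_tf},\sqrt{S_tf})$ in time, instead of the entropy production. An elementary inequality for four numbers then gives a logarithmic Sobolev inequality when $M$ is small compared to $\kappa$.

The two estimates are joined by stochastic localization \cite{ChEl22,Eld13}, which adds $t|x|^2/2$ and a random linear function to the potential. This increases $\kappa$ and leaves $M$ unchanged, so that the second estimate eventually applies. The first estimate controls the entropy that is lost on the way.

\subsection{Comparison to the literature}

The closest result is that of \cite[Sec.~3.2]{JuSc24}, which builds on Conforti's coupling method \cite{Con22}; see Remark \ref{rem.comp} for a comparison. In one dimension, and hence for additive potentials, asymptotically sharp rates follow from \cite{CPP09,MaMa16,Mie13}. More recent one-dimensional results include the Poincar\'e inequalities of Li, Liu, and Wang \cite{LLW25} and the modified logarithmic Sobolev inequality for the discrete Gaussian used by Matthes and Schlichting \cite{MaSc26}. On general meshes, discrete functional inequalities are available with constants that depend on the domain \cite{CCHK20,ChHe20}. Frieze and Kannan \cite{FrKa99} used logarithmic Sobolev inequalities for grid walks to obtain polynomial bounds for sampling from log-concave densities.

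We borrow several tools. The summation over elementary squares is the discrete Bochner method of Boudou, Caputo, Dai Pra, and Posta \cite{BCDP06,CPP09}. The passage from covariance bounds for tilted measures to entropy inequalities is taken from Chen and Eldan \cite{ChEl22}; a closely related argument is due to Bauerschmidt and Dagallier \cite{BaDa24}. Anari et al.\ \cite{AJKPV24} derived such covariance bounds from spectral gaps and applied them to Hamiltonians on the hypercube whose Hessian has a small operator norm. Chen and Wang \cite{ChWa26} combined an integrated Bochner formula with a Poisson localization for ultra-log-concave measures on $\N^d$. Their strategy is similar to ours, but they consider chains with linear death rates and assume that a discrete curvature matrix is nonnegative. Our contributions are the two Bochner-type estimates (Theorem \ref{thm.gap} and Proposition \ref{prop.weak}), the resulting constant \eqref{1.lam}, and the example of Theorem \ref{thm.opt}.

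Section \ref{sec.def} fixes the notation. The results are stated in Sections \ref{sec.main} and \ref{sec.main2}. Section \ref{sec.aux} contains two auxiliary inequalities, and the proofs are completed in Sections \ref{sec.proofs} and \ref{sec.proofs2}.

\section{Definition of the Markov chain and notation}\label{sec.def}

Let $2K/h\ge2$ be an integer and $\K_h=\{-K+h/2,-K+3h/2,\ldots,K-h/2\}^d$. The chain \eqref{1.L} is irreducible and reversible with respect to the probability measure $m_h(i)=Z^{-1}\exp(-V^h(i)/\sigma^2)$. Its Dirichlet form is
$$
  \cE(f,g)=-\sum_{i\in\K_h}f(i)\L_hg(i)m_h(i)
  =\frac{\sigma^2}{h^2}\sum_{\{i,k\}}\sqrt{m_h(i)m_h(k)}\,\big(f(k)-f(i)\big)\big(g(k)-g(i)\big),
$$
where the last sum runs over the edges of the grid. The $\phi$-entropy is
$$
  \cH^\phi(f|m_h)=\sum_{i}\phi(f(i))m_h(i)-\phi\Big(\sum_{i}f(i)m_h(i)\Big).
$$
It is denoted by $\Var_{m_h}(f)$ if $\phi(x)=x^2$ and by $\Ent_{m_h}(f)$ if $\phi(x)=x\log x$. We consider the inequalities
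\begin{align*}
  \mathrm{PI}(\lambda):&\quad\lambda\Var_{m_h}(g)\le\cE(g,g)\quad\mbox{for all }g,\\
  \mathrm{LSI}(\lambda):&\quad\lambda\Ent_{m_h}(g^2)\le2\cE(g,g)\quad\mbox{for all }g>0.
\end{align*}
Both are trivial for $\lambda\le0$, and LSI$(\lambda)$ implies PI$(\lambda)$ by linearization.

We write $\gamma\perp\delta$ if the moves $\gamma$ and $\delta$ act on different coordinates. For $i\in\K_h$, let $H(i)$ be the symmetric matrix, indexed by $G_i$, with the entries
$$
  H_{\gamma\delta}(i)=h^{-2}\big(V^h(\gamma\delta i)-V^h(\gamma i)-V^h(\delta i)+V^h(i)\big)\quad\mbox{if }\gamma\perp\delta
$$
and $H_{\gamma\delta}(i)=0$ otherwise. With the Euclidean operator norm $\|\cdot\|$, we set
\begin{equation}\label{2.M}
  M=\max_{i\in\K_h}\|H(i)\|.
\end{equation}

\begin{remark}[Scaling]\label{rem.scale}\rm
Replace $V$ by $\sigma^{-2}V(h\,\cdot)$, defined on $h^{-1}D$, and take grid size and diffusion constant equal to one. This gives the same chain up to a change of time, and the quantities $\cE$, $\kappa$, $L$, $M$ are all multiplied by $h^2/\sigma^2$. Therefore, we assume $h=\sigma=1$ in the proofs. There, we denote grid points by $x,y,z$ and write $\K$, $\L$, $\bar V$, $m_x$, $g_x$ for $\K_h$, $\L_h$, $V^h$, $m_h(x)$, $g(x)$.
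\qed\end{remark}

\section{Main results for continuous-time Markov chains}\label{sec.main}

\subsection{Exponential decay in $\phi$-entropy}

Our assumptions are as follows.
\begin{itemize}
\item[(A1)] Entropy: The function $\phi\in C([0,\infty))\cap C^1((0,\infty))$ is convex, and $\Phi(a,b)=(\phi'(a)-\phi'(b))(a-b)$ is convex on $(0,\infty)^2$.
\item[(A2)] Potential: $V\in C^{1,1}(D)$, and $\kappa I\le\mathrm{D}^2V\le LI$ a.e.\ in $D$ for some $0<\kappa\le L$.
\end{itemize}
Assumption (A1) is taken from \cite{Con22,JuSc24}. It covers $x\log x$ and $x^\alpha$ with $1<\alpha\le2$. Assumption (A2) holds, with some $L$, for every strongly convex $V\in C^2(D)$.

\begin{theorem}[Exponential decay]\label{thm.main}
Let Assumption (A2) hold and let $\lambda_h$ be given by \eqref{1.lam}. Then $\mathrm{LSI}(\lambda_h)$ holds. Moreover, every $\phi$ satisfying Assumption (A1) fulfills the convex Sobolev inequality
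\begin{equation}\label{3.csi}
  2\lambda_h\cH^\phi(f|m_h)\le\cE(\phi'(f),f)\quad\mbox{for }f>0
\end{equation}
and the decay estimate \eqref{1.decay}.
\end{theorem}

The proof rests on the next two results.

\begin{theorem}[Poincar\'e inequality]\label{thm.gap}
Under Assumption (A2), $\mathrm{PI}(\lambda)$ holds with
$$
  \lambda=\kappa-10(L-\kappa)L^{1/2}\frac{h}{\sigma}-L^2\frac{h^2}{\sigma^2}.
$$
\end{theorem}

\begin{proposition}[Weak interactions]\label{prop.weak}
Under Assumption (A2), $\mathrm{LSI}(\lambda)$ holds with
$$
  \lambda=\frac{2\sigma^2}{h^2}\big(1-e^{-\kappa h^2/(2\sigma^2)}\big)-2M.
$$
\end{proposition}

For additive potentials, we have $M=0$. The constant in Proposition \ref{prop.weak} is then the one obtained in \cite{MaSc26} for the modified inequality and the one-dimensional Gaussian.

\begin{remark}[Size of $M$]\label{rem.M}\rm
If $\gamma$ and $\delta$ act on the coordinates $j\ne\ell$, then $H_{\gamma\delta}(i)$ is an average of $\pa_j\pa_\ell V$, multiplied by the signs of the two moves. Since $|\pa_j\pa_\ell V|\le(L-\kappa)/2$, the row sums give $M\le(d-1)(L-\kappa)$. The factor $d-1$ can be replaced by $r$ if each variable interacts with at most $r$ others. Furthermore, let $A$ and $B$ be constant symmetric matrices with zero diagonal such that $|\pa_j\pa_\ell V-A_{j\ell}|\le B_{j\ell}$ for $j\ne\ell$. Then
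$$
  M\le2\|A\|+2\|B\|.
$$
For a quadratic potential, we take $B=0$ and let $A$ be the Hessian minus its diagonal, which shows that $M\le2(L-\kappa)$.
\qed\end{remark}

\begin{remark}[Comparison with the coupling rate]\label{rem.comp}\rm
Under a discrete diagonal dominance condition, the convex Sobolev inequality is proved in \cite{JuSc24} with a constant $\kappa_\phi$. It improves to $\alpha\kappa_\phi$ for $x^\alpha$ and to $2\kappa_\phi$ for $x\log x$. Let $V\in C^2(D)$ and let $\kappa$ be its best convexity constant. A Taylor expansion of the rates and Gershgorin's theorem give
$$
  \limsup_{h\to0}\kappa_\phi\le\min_{x\in D}\min_j\Big(\pa_j^2V(x)-\sum_{\ell\ne j}|\pa_j\pa_\ell V(x)|\Big)\le\kappa.
$$
Thus, in the limit $h\to0$, our constant $2\lambda_h$ is at least as large as each of these constants, and at least twice as large as the one for general $\phi$. For $V(x)=(x_1^2+4x_1x_2+5x_2^2)/2$, the middle term equals $-1$, so \cite{JuSc24} does not apply on fine grids, while $\lambda_h\to3-2\sqrt2$.

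Theorem \ref{thm.main} gives no information if $h$ is so large that $\lambda_h\le0$, and the result of \cite{JuSc24} may still apply on such grids. We do not know whether the term involving $M$ can be removed from \eqref{1.lam}.
\qed\end{remark}

\subsection{Optimality of the rate}

\begin{theorem}[Optimality]\label{thm.opt}
Let $0<\kappa<L$ and $\sigma>0$. For every sufficiently small $h>0$, there exist $d$, $K$, and a potential satisfying Assumption (A2) and $M\le4(L-\kappa)$ such that $\mathrm{PI}(\lambda)$ fails for
$$
  \lambda=\kappa-\frac1{60}(L-\kappa)L^{1/2}\frac h\sigma.
$$
\end{theorem}

Hence, the first-order term in Theorem \ref{thm.gap} is optimal up to a numerical factor. Since LSI$(\lambda)$ implies PI$(\lambda)$, neither the leading term nor the power of $h$ in \eqref{1.lam} can be improved. The use of cell averages in the scheme is essential; see Remark \ref{rem.point}.

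\section{Main result for discrete-time Markov chains}\label{sec.main2}

The explicit Euler scheme with time step $\tau>0$ corresponds to the transition matrix $P=I+\tau\L_h$.

\begin{theorem}[Entropy contraction]\label{thm.euler}
Let Assumptions (A1) and (A2) hold, and let $\tau\sum_{\gamma\in G_i}c(i,\gamma)\le1/2$ for all $i\in\K_h$. Then
$$
  \cH^\phi(P^nf|m_h)\le e^{-\lambda_hn\tau/2}\cH^\phi(f|m_h)\quad\mbox{for }f\ge0,\ n\in\N.
$$
\end{theorem}

In contrast to \cite[Sec.~4.1]{JuSc24}, no diagonal dominance is needed and there is no prefactor depending on $f$. The exponent is not optimal and can be smaller than the one obtained there. For the Boltzmann entropy, the step from a logarithmic Sobolev inequality to discrete-time contraction is due to Miclo \cite{Mic97}.

\section{Auxiliary inequalities}\label{sec.aux}

From now on, $h=\sigma=1$ and $\eps:=L-\kappa$. We will use the identity
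\begin{equation}\label{5.face}
  w\big(\pm\tfrac12\big)-\int_{-1/2}^{1/2}w(s)\dd s=\int_{-1/2}^{1/2}\big(s\pm\tfrac12\big)w'(s)\dd s,
\end{equation}
which follows from an integration by parts. The first lemma concerns a single grid line.

\begin{lemma}[One-dimensional estimate]\label{lem.line}
Let $w\in C^2([\frac12,n+\frac12])$ satisfy $\kappa\le w''\le L$. For $k=1,\ldots,n$, set $I_k=[k-\frac12,k+\frac12]$ and $m_k=\exp(-\int_{I_k}w)$. Let $F$ be continuous, affine on each $I_k$, and zero at $\frac12$ and $n+\frac12$. With $v_k^\pm=F(k\pm\frac12)/\sqrt{m_k}$, define
$$
  X=\sum_{k=1}^n(v_k^+-v_k^-)^2,\quad
  N=\frac12\sum_{k=1}^n\big((v_k^+)^2+(v_k^-)^2\big),\quad
  J=\sum_{k=1}^n\int_{I_k}(w''-\kappa)\frac{F^2}{m_k}.
$$
Then $X-J\ge(\kappa-10\eps\sqrt L-L^2/4)N$.
\end{lemma}

\begin{proof}
Since $F^2$ is convex on $I_k$, we have $J\le\eps N$. This proves the claim if $X\ge LN$, so we may assume that $X\le LN$. Note that $v_1^-=v_n^+=0$.

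{\em Step 1: A Hardy inequality.} We claim that
$$
  Y:=\sum_{k=1}^{n-1}(v_{k+1}^--v_k^+)^2\le2X.
$$
It holds that $v_{k+1}^-=r_kv_k^+$, where $r_k=(m_k/m_{k+1})^{1/2}$ is nondecreasing in $k$ by the convexity of $w$. Set $\theta_k=(r_k-1)/(r_k+1)$ for $1\le k<n$, $\theta_0=-1$, and $\theta_n=1$. This sequence is nondecreasing, and $v_{k+1}^--v_k^+=\theta_k(v_{k+1}^-+v_k^+)$. Let $\theta_k^*$ be the point of $[\theta_{k-1},\theta_k]$ with the smallest modulus. Then
\begin{align*}
  Y&=\sum_{k=1}^n\big(\theta_{k-1}(v_k^-)^2-\theta_k(v_k^+)^2\big)
  \le\sum_{k=1}^n\theta_k^*\big((v_k^-)^2-(v_k^+)^2\big)\\
  &\le\sum_{k=1}^n|v_k^+-v_k^-|\big(|\theta_{k-1}v_k^-|+|\theta_kv_k^+|\big)
  \le\bigg(2X\sum_{k=1}^{n-1}\theta_k^2\big((v_{k+1}^-)^2+(v_k^+)^2\big)\bigg)^{1/2}.
\end{align*}
The last sum is at most $Y$, because $v_{k+1}^-v_k^+\ge0$. The claim follows.

Let $\mathrm{TV}$ be the total variation of the sequence $(v_1^-)^2,(v_1^+)^2,(v_2^-)^2,\ldots,(v_n^+)^2$. By the Cauchy--Schwarz inequality,
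\begin{equation}\label{5.tv}
  \mathrm{TV}\le\sqrt{X+Y}\sqrt{8N}\le\sqrt{24XN}\le5\sqrt L\,N.
\end{equation}

{\em Step 2: Lower bound for $X$.} Set $F_k=F(k+\frac12)$ and $\omega_k=e^{-w(k+1/2)}$. We insert
$$
  2F_kF_{k-1}\le\frac{\omega_{k-1}}{\omega_k}F_k^2+\frac{\omega_k}{\omega_{k-1}}F_{k-1}^2
$$
into $X=\sum_k(F_k-F_{k-1})^2/m_k$ and collect the coefficients of $F_k^2$:
$$
  X\ge\sum_{k=1}^{n-1}\bigg[\Big(1-\frac{m_k\omega_{k+1}}{m_{k+1}\omega_k}\Big)(v_k^+)^2
  +\Big(1-\frac{m_{k+1}\omega_{k-1}}{m_k\omega_k}\Big)(v_{k+1}^-)^2\bigg].
$$
By \eqref{5.face}, the two fractions equal $e^{-\alpha_k^+}$ and $e^{-\alpha_k^-}$, respectively, where
$$
  \alpha_k^\pm=\int b_k^\pm w'',\quad
  b_k^\pm(r)=\int_{-1/2}^{1/2}\big(\tfrac12\pm s\big)\mathrm{1}_{[k+s,k+s+1]}(r)\dd s.
$$
We have $b_k^\pm\ge0$ and $\int b_k^\pm=1/2$. Thus, $0\le\alpha_k^\pm\le L/2$ and $1-e^{-\alpha_k^\pm}\ge\alpha_k^\pm-L^2/8$, which leads to
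\begin{equation}\label{5.X}
  X\ge\Big(\kappa-\frac{L^2}4\Big)N+\int(w''-\kappa)U,\quad
  U:=\sum_{k=1}^{n-1}\big(b_k^+(v_k^+)^2+b_k^-(v_{k+1}^-)^2\big).
\end{equation}

{\em Step 3: End of the proof.} The functions $b_k^++b_k^-=(1-|\cdot-k-\frac12|)_+$, $k\in\Z$, form a partition of unity. Hence, at each point of $I_k$, $U$ is a convex combination of
$$
  (v_{k-1}^+)^2,\quad(v_k^-)^2,\quad(v_k^+)^2,\quad(v_{k+1}^-)^2,
$$
where $v_0^+=v_{n+1}^-:=0$. Moreover, $F^2/m_k$ is bounded on $I_k$ by the larger of the two middle numbers. Therefore, $F^2/m_k-U$ is at most the variation along these four numbers. When we sum over $k$, each increment is counted at most twice, so that
$$
  J-\int(w''-\kappa)U\le2\eps\,\mathrm{TV}.
$$
The lemma follows from \eqref{5.tv} and \eqref{5.X}.
\end{proof}

The second lemma concerns an elementary square of the grid, with the values $p,s$ on one diagonal and $q,r$ on the other one. We define
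$$
  \Theta(p;q,r)=\frac1p(q-p)(r-p)(2p+q+r).
$$

\begin{lemma}[Four-point inequality]\label{lem.four}
Let $p,q,r,s>0$ and $|k|\le1/4$. Set
\begin{align*}
  \Theta_1&=\Theta(p;q,r)+\Theta(s;q,r),\qquad\Theta_2=\Theta(q;p,s)+\Theta(r;p,s),\\
  Q&=(q-p)(r-p)+(q-s)(r-s)-(p-q)(s-q)-(p-r)(s-r),\\
  \Pi&=(r-p)(s-q)+(q-p)(s-r).
\end{align*}
Then $e^k\Theta_1+e^{-k}\Theta_2\ge4Q\sinh k-2|\Pi|\sinh^2k$.
\end{lemma}

\begin{proof}
Let $u=qr$, $v=ps$, $\Omega=(p+s)(q+r)$, and $\Delta=p^2+s^2-q^2-r^2$. Expanding the products, we find that
\begin{align*}
  \Theta_1&=\Omega\Big(\frac uv-1\Big)+2\Delta, & \Theta_2&=\Omega\Big(\frac vu-1\Big)-2\Delta,\\
  Q&=\Delta+2(u-v), & \Pi&=\Omega-2(u+v).
\end{align*}
Consequently,
$$
  S:=\Theta_1+\Theta_2=\Omega\frac{(u-v)^2}{uv},\quad
  E:=\Theta_1-\Theta_2-4Q=\frac{u-v}{uv}\big(\Omega(u+v)-8uv\big).
$$
We deduce from $\Omega\ge4\sqrt{uv}$ and $\Pi\le\Omega$ that
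\begin{align*}
  0\le\Omega(u+v)-8uv&=(\Omega+4\sqrt{uv})(\sqrt u-\sqrt v)^2+2\sqrt{uv}\,\Pi\\
  &\le2\Omega|u-v|+2\sqrt{uv\Omega|\Pi|}.
\end{align*}
This means that $|E|\le2S+2\sqrt{S|\Pi|}$. Since $\cosh k-2|\sinh k|\ge1/2$ for $|k|\le1/4$,
\begin{align*}
  e^k\Theta_1+e^{-k}\Theta_2-4Q\sinh k&=S\cosh k+E\sinh k\\
  &\ge\frac S2-2|\sinh k|\sqrt{S|\Pi|}\ge-2|\Pi|\sinh^2k.\qedhere
\end{align*}
\end{proof}

\section{Proofs for continuous-time Markov chains}\label{sec.proofs}

Sums over $\gamma\perp\delta$ run over ordered pairs of moves in $G_x$.

\subsection{Poincar\'e inequality}

We prove Theorem \ref{thm.gap}. We may assume that $\kappa-10\eps\sqrt L-L^2>0$, which implies that $L<1$. We may also assume that $V$ is smooth. Indeed, for $\theta<1$ and a mollifier $\varrho$ with small support, the function $\theta^{-2}(V*\varrho)(\theta\,\cdot)$ satisfies (A2) with the same constants, and such functions approximate $V$ uniformly.

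{\em Step 1: An auxiliary chain.} For $\gamma\in G_x$ and $y=\gamma x$, let $V_\gamma(x)$ be the average of $V$ over the common face of the cells of $x$ and $y$, and set $\omega_{xy}=\omega_{yx}=Z^{-1}e^{-V_\gamma(x)}$. A Taylor expansion in the direction of $\gamma$ shows that $0\le\frac12(\bar V(x)+\bar V(y))-V_\gamma(x)\le L/6$, that is,
\begin{equation}\label{6.comp}
  \sqrt{m_xm_y}\le\omega_{xy}\le e^{L/6}\sqrt{m_xm_y}.
\end{equation}
Given $g:\K\to\R$, we set $\eta_\gamma(x)=\omega_{xy}(g_y-g_x)/m_x$, and $\eta_\gamma(x)=0$ if $\gamma\notin G_x$. The generator $\widetilde\L g=\sum_\gamma\eta_\gamma$ is reversible with respect to $m$, with Dirichlet form $\widetilde\cE(g,g)=\sum_{\{x,y\}}\omega_{xy}(g_y-g_x)^2$. By \eqref{6.comp},
\begin{equation}\label{6.N}
  \mathcal N:=\frac12\sum_xm_x\sum_\gamma\eta_\gamma^2
  =\sum_{\{x,y\}}\frac{\omega_{xy}^2}2\Big(\frac1{m_x}+\frac1{m_y}\Big)(g_y-g_x)^2\ge\widetilde\cE(g,g).
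\end{equation}
We wish to bound from below
\begin{equation}\label{6.boch}
  \sum_xm_x(\widetilde\L g)^2=\sum_xm_x\sum_{j=1}^d(\eta_{+_j}+\eta_{-_j})^2+\sum_xm_x\sum_{\gamma\perp\delta}\eta_\gamma\eta_\delta.
\end{equation}

{\em Step 2: The mixed terms.} Let $\gamma$ and $\delta$ act on the coordinates $j\ne\ell$. The cells of $x$, $\gamma x$, $\delta x$, $\gamma\delta x$ share a face of codimension two. We denote the average of $V$ over this face by $V_{\gamma\delta}(x)$; it is a point value if $d=2$. Let $C=[-\frac12,\frac12]^d$ and $\chi_{\pm_j}(s)=s_j\pm\frac12$. Applying \eqref{5.face} in the variables $s_j$ and $s_\ell$ gives
$$
  A_{\gamma\delta}(x):=(V_{\gamma\delta}-V_\gamma-V_\delta+\bar V)(x)=\int_C\pa_j\pa_\ell V(x+s)\chi_\gamma(s)\chi_\delta(s)\dd s.
$$
All of these integrals are taken over the same cell. We have
$$
  m_xe^{-A_{\gamma\delta}}\eta_\gamma\eta_\delta=Z^{-1}e^{-V_{\gamma\delta}(x)}(g_{\gamma x}-g_x)(g_{\delta x}-g_x),
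$$
and the weight on the right-hand side is the same at the four corners of the square. The sum of this expression over the four corners equals
$$
  Z^{-1}e^{-V_{\gamma\delta}(x)}(g_{\gamma\delta x}-g_{\gamma x}-g_{\delta x}+g_x)^2\ge0.
$$
Hence, the last sum in \eqref{6.boch} is at least $\sum_xm_x\sum_{\gamma\perp\delta}(1-e^{-A_{\gamma\delta}})\eta_\gamma\eta_\delta$.

Since $\int_C\chi_\gamma^2\chi_\delta^2=1/9$ and $\sum_{\ell\ne j}(\pa_j\pa_\ell V)^2\le|(\mathrm{D}^2V-\kappa I)e_j|^2\le\eps^2$, we have $\sum_{\delta:\,\delta\perp\gamma}A_{\gamma\delta}^2\le2\eps^2/9$ for each $\gamma$. In particular, $|A_{\gamma\delta}|\le1$, and the inequality $|1-e^{-A}-A|\le A^2$ for $|A|\le1$ yields
$$
  \sum_{\gamma\perp\delta}(1-e^{-A_{\gamma\delta}})\eta_\gamma\eta_\delta
  \ge\sum_{\gamma\perp\delta}A_{\gamma\delta}\eta_\gamma\eta_\delta-\frac{2\eps^2}9\sum_\gamma\eta_\gamma^2.
$$
We introduce $\Xi_j(s)=\chi_{+_j}(s)\eta_{+_j}+\chi_{-_j}(s)\eta_{-_j}$. It follows from $\mathrm{D}^2V-\kappa I\ge0$ that
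$$
  \sum_{\gamma\perp\delta}A_{\gamma\delta}\eta_\gamma\eta_\delta
  =\int_C\sum_{j\ne\ell}\pa_j\pa_\ell V(x+s)\,\Xi_j\Xi_\ell\,\dd s
  \ge-\sum_{j=1}^d\int_C\big(\pa_j^2V(x+s)-\kappa\big)\Xi_j^2\dd s.
$$
Inserting these estimates into \eqref{6.boch}, we arrive at
\begin{equation}\label{6.lines}
  \sum_xm_x(\widetilde\L g)^2\ge\sum_{j=1}^d\sum_xm_x\bigg((\eta_{+_j}+\eta_{-_j})^2-\int_C\big(\pa_j^2V(x+s)-\kappa\big)\Xi_j^2\dd s\bigg)-\frac{4\eps^2}9\mathcal N.
\end{equation}

{\em Step 3: End of the proof.} Fix a grid line in direction $j$ and number its points by $k=1,\ldots,n$. Let $w(r)-\log Z$ be the average of $V$ over the cross-section at position $r$ of the corresponding row of cells. Then $\kappa\le w''\le L$, and the numbers $m_k$ of Lemma \ref{lem.line} are the values of $m$ on the line. We choose $F(k+\frac12)=\omega_{k,k+1}(g_{k+1}-g_k)$ for $1\le k<n$. At the $k$th point, it holds that
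$$
  \eta_{\pm_j}=\pm F(k\pm\tfrac12)/m_k,\quad\Xi_j(s)=F(k+s_j)/m_k.
$$
Thus, the line contributes $X-J$ to the double sum in \eqref{6.lines} and $N$ to $\mathcal N$. Lemma \ref{lem.line} and \eqref{6.N} give
$$
  \sum_xm_x(\widetilde\L g)^2\ge\lambda'\widetilde\cE(g,g),\quad\lambda':=\kappa-10\eps\sqrt L-\frac{25}{36}L^2>0.
$$
Taking for $g$ the eigenfunctions of $\widetilde\L$, we see that its spectral gap is at least $\lambda'$. By \eqref{6.comp}, PI$(e^{-L/6}\lambda')$ holds for the original chain. Since $\lambda'\le L$, we have $e^{-L/6}\lambda'\ge\lambda'-L^2/6\ge\kappa-10\eps\sqrt L-L^2$. \qed

\subsection{Weak interactions}

We prove Proposition \ref{prop.weak}. We may assume that $\lambda=2(1-e^{-\kappa/2}-M)>0$, so that $M<1$. Let $f>0$, $g=\sqrt{S_tf}$, and $\mu_x=\sqrt{m_x}$. Writing $y\sim x$ for neighbors, we compute
$$
  -\frac{\dd}{\dd t}\cE(g,g)=\sum_x\frac{m_x}{g_x}\L g(x)\L(g^2)(x)
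  =\sum_x\sum_{y,z\sim x}\frac{\mu_y\mu_z}{g_x}(g_y-g_x)(g_z^2-g_x^2).
$$
An unordered pair of distinct neighbors $y,z$ of $x$ contributes $\mu_y\mu_z\Theta(g_x;g_y,g_z)$. We split the sum into three parts.

{\em Step 1: Diagonal terms.} The terms with $y=z$ add up to
$$
  \mathcal R=\sum_x\sum_{y\sim x}R_{xy},\quad R_{xy}=m_y(g_y-g_x)^2\frac{g_x+g_y}{g_x}.
$$
With $\xi_\gamma(x)=\mu_{\gamma x}(g_{\gamma x}-g_x)$, we have
\begin{equation}\label{6.R1}
  \mathcal R\ge\sum_x\sum_{\gamma\in G_x}\xi_\gamma^2\ge2\cE(g,g).
\end{equation}
The inequalities between the arithmetic, geometric, and logarithmic means show that
$$
  R_{xy}+R_{yx}\ge2\mu_x\mu_y(g_y^2-g_x^2)\frac{g_y-g_x}{\sqrt{g_xg_y}}
  \ge\mu_x\mu_y(g_y^2-g_x^2)\log\frac{g_y^2}{g_x^2},
$$
and therefore
\begin{equation}\label{6.R2}
  \mathcal R\ge\cE(g^2,\log g^2)=-\frac{\dd}{\dd t}\Ent_m(S_tf).
\end{equation}

{\em Step 2: Opposite neighbors.} Let $y=x-e_j$ and $z=x+e_j$. We apply Lemma \ref{lem.four} with $k=0$, $p=g_y$, $s=g_z$, and $q=r=g_x$. As $\bar V(y)-2\bar V(x)+\bar V(z)\ge\kappa$, we obtain
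$$
  \mu_y\mu_z\Theta(g_x;g_y,g_z)\ge-\frac{\mu_y\mu_z}{m_x}(R_{yx}+R_{zx})\ge-e^{-\kappa/2}(R_{yx}+R_{zx}).
$$
Each $R_{yx}$ occurs at most once. Thus, these terms add up to at least $-e^{-\kappa/2}\mathcal R$.

{\em Step 3: Squares.} The remaining terms are grouped by elementary squares. Consider a square with corners $x$, $y=\gamma x$, $z=\delta x$, $x'=\gamma\delta x$. Let $p,q,r,s$ be the values of $g$ at these points, $k=H_{\gamma\delta}(x)/4$, and $\varpi=(\mu_x\mu_y\mu_z\mu_{x'})^{1/2}$. Then $|k|\le1/4$, $\mu_y\mu_z=\varpi e^k$, and $\mu_x\mu_{x'}=\varpi e^{-k}$. By Lemma \ref{lem.four}, the square contributes
\begin{equation}\label{6.sq}
  \varpi(e^k\Theta_1+e^{-k}\Theta_2)\ge4\varpi Q\sinh k-2\varpi|\Pi|\sinh^2k.
\end{equation}
The part of $4\varpi Q\sinh k$ that belongs to the corner $x$ is
$$
  4\varpi(q-p)(r-p)\sinh k=2\big(1-e^{-H_{\gamma\delta}(x)/2}\big)\xi_\gamma(x)\xi_\delta(x).
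$$
The analogous identity holds at the other corners, since the relevant entry of $H$ equals $4k$ at $x'$ and $-4k$ at $y$ and $z$. Definition \eqref{2.M} implies that $\sum_\delta H_{\gamma\delta}^2\le M^2$. Using $|1-e^{-A}-A|\le A^2$ again, the sum of $4\varpi Q\sinh k$ over all squares is
$$
  \sum_x\sum_{\gamma\perp\delta}\big(1-e^{-H_{\gamma\delta}/2}\big)\xi_\gamma\xi_\delta
  \ge-\Big(\frac M2+\frac{M^2}4\Big)\sum_x\sum_\gamma\xi_\gamma^2.
$$

Next, $\varpi$ is the geometric mean of the conductances of any two opposite sides of the square. By Young's inequality, $2\varpi|\Pi|$ is at most the contribution of the four sides to $\cE(g,g)$. Moreover, $\sinh^2k\le H_{\gamma\delta}^2/8$, and the sum of these numbers over the squares that contain a fixed edge is at most $M^2/8$. Hence, the sum of $2\varpi|\Pi|\sinh^2k$ over all squares is at most $M^2\cE(g,g)/8$. In view of \eqref{6.R1} and \eqref{6.sq}, the squares contribute at least
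$$
  -\Big(\frac M2+\frac{M^2}4+\frac{M^2}{16}\Big)\mathcal R\ge-M\mathcal R.
$$

{\em Step 4: End of the proof.} We add the three parts and use \eqref{6.R2}:
$$
  -\frac{\dd}{\dd t}\cE(g,g)\ge\frac\lambda2\mathcal R\ge-\frac\lambda2\frac{\dd}{\dd t}\Ent_m(S_tf).
$$
Since $S_tf$ converges to a constant, an integration over $(0,\infty)$ gives $2\cE(\sqrt f,\sqrt f)\ge\lambda\Ent_m(f)$. \qed

\subsection{Logarithmic Sobolev inequality}

We write $\bc(\nu)=\sum_xx\,\nu_x$ for the barycenter of a probability measure $\nu$ on $\K$. The next lemma and Step 2 below follow \cite{ChEl22}; we include the short proofs.

\begin{lemma}[Barycenter estimate]\label{lem.bary}
Let $\lambda>0$ and let $\mathrm{PI}(\lambda)$ hold for all potentials $V(x)-z\cdot x$ with $z\in\R^d$. Then $\Var_m(\theta\cdot x)\le|\theta|^2/\lambda$ for $\theta\in\R^d$, and every probability measure $\nu=fm$ satisfies
$$
  \lambda|\bc(\nu)-\bc(m)|^2\le2\Ent_m(f).
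$$
\end{lemma}

\begin{proof}
For any potential, we have $\cE(\theta\cdot x,\theta\cdot x)=\sum_j\theta_j^2\sum_x\sqrt{m_xm_{x+e_j}}\le|\theta|^2$. Hence, all measures proportional to $e^{z\cdot x}m_x$ have a covariance matrix bounded by $I/\lambda$. These matrices are the Hessians of $z\mapsto\log\sum_xe^{z\cdot x}m_x$. The variational formula for the entropy and a Taylor expansion give
$$
  z\cdot(\bc(\nu)-\bc(m))\le\Ent_m(f)+\log\sum_xe^{z\cdot(x-\bc(m))}m_x\le\Ent_m(f)+\frac{|z|^2}{2\lambda}.
$$
We choose $z=\lambda(\bc(\nu)-\bc(m))$.
\end{proof}

We now prove the first statement of Theorem \ref{thm.main}. We may assume that $\lambda_h=\kappa-50L^{3/2}-11\kappa\sqrt M>0$. Then $\sqrt L<1/50$, and $T:=\max\{\sqrt L,\sqrt M\}$ satisfies $L\le T<1/11$.

{\em Step 1: Tilted measures.} Let $m^{t,z}$ be the probability measure on $\K$ proportional to $e^{z\cdot x-t|x|^2/2}m_x$. The cell average of $t|x|^2/2-z\cdot x$ differs from its value at the center by a constant. Thus, $m^{t,z}$ is the invariant measure for the potential $V+t|x|^2/2-z\cdot x$, which has the parameters $\kappa+t$, $L+t$, and $M$. By Theorem \ref{thm.gap}, it satisfies PI$(\rho(t))$, where
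$$
  \rho(t)=\kappa+t-10\eps\sqrt{L+t}-(L+t)^2.
$$
We have $0<\rho(0)\le\kappa$ and, for $0\le t\le T$,
\begin{equation}\label{6.rho}
  0\le1-\rho'(t)\le\frac{5L}{\sqrt{L+t}}+2(L+t)\le5\sqrt L+4T\le\frac12.
\end{equation}
In particular, $\rho(t)\ge\rho(0)+t/2$. By Proposition \ref{prop.weak}, $m^{T,z}$ satisfies LSI$(\lambda_T)$ with
\begin{equation}\label{6.lamT}
  \lambda_T:=\kappa+T-\frac{(\kappa+T)^2}4-2M\ge(\kappa+T)\Big(1-\frac{5T}2\Big)\ge\rho(T)\Big(1-\frac{5T}2\Big),
\end{equation}
where we used $\kappa\le T$ and $M\le T^2$.

{\em Step 2: Localization.} Let $(B_t)$ be a Brownian motion in $\R^d$, and let $(z_t)$ solve $\dd z_t=\bc(m^{t,z_t})\dd t+\dd B_t$ with $z_0=0$. The drift is bounded and Lipschitz continuous, since $\K$ is finite. By It\^o's formula, $m^t:=m^{t,z_t}$ satisfies
$$
  \dd m^t_x=m^t_x\,(x-\bc(m^t))\cdot\dd B_t,
$$
so each $m^t_x$ is a bounded martingale. Let $g>0$, $f=g^2$, $F_t=\sum_xf_xm^t_x$, and $\nu^t=fm^t/F_t$. Then $\dd F_t=F_t(\bc(\nu^t)-\bc(m^t))\cdot\dd B_t$. It\^o's formula for $F_t\log F_t$ and Lemma \ref{lem.bary} yield
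$$
  \frac{\dd}{\dd t}\E\Ent_{m^t}(f)=-\frac12\E\big[F_t|\bc(\nu^t)-\bc(m^t)|^2\big]\ge-\frac1{\rho(t)}\E\Ent_{m^t}(f).
$$
At time $T$, we use LSI$(\lambda_T)$ and the Cauchy--Schwarz inequality:
$$
  \lambda_T\E\Ent_{m^T}(f)\le2\sum_{\{x,y\}}\E\sqrt{m^T_xm^T_y}\,(g_y-g_x)^2\le2\cE(g,g).
$$
By Gr\"onwall's inequality, $m$ satisfies LSI$(\lambda^*)$ with
$$
  \lambda^*=\lambda_T\exp\Big(-\int_0^T\frac{\dd t}{\rho}\Big)=\rho(0)\frac{\lambda_T}{\rho(T)}e^{-\mathcal I},\quad
  \mathcal I:=\int_0^T\frac{1-\rho'}{\rho}\dd t.
$$

{\em Step 3: Estimate of the constant.} We use \eqref{6.rho} together with $\rho\ge\rho(0)$ on $[0,L]$ and $\rho\ge t/2$ on $[L,T]$:
$$
  \rho(0)\mathcal I\le\int_0^L\big(5\sqrt L+2(L+t)\big)\dd t+\kappa\int_L^T(10Lt^{-3/2}+8)\dd t
  \le25L^{3/2}+3L^2+8\kappa T.
$$
We infer from \eqref{6.lamT} and $\rho(0)\ge\kappa-10L^{3/2}-L^2$ that
$$
  \lambda^*\ge\rho(0)\Big(1-\frac{5T}2-\mathcal I\Big)\ge\kappa-35L^{3/2}-4L^2-\frac{21}2\kappa T.
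$$
Since $L^2\le L^{3/2}$ and $\kappa T\le L^{3/2}+\kappa\sqrt M$, it follows that $\lambda^*\ge\lambda_h$. \qed

\subsection{Exponential decay in $\phi$-entropy}\label{sec.phi}

Let $\phi$ satisfy (A1). For a mollifier $\varrho$ supported in $[0,\delta]$, the function $\int\phi(x+s)\varrho(s)\dd s+\delta x^2$ again satisfies (A1), and it converges to $\phi$ in $C^1_{\rm loc}((0,\infty))$ as $\delta\to0$. It is therefore sufficient to consider smooth $\phi$ with $\phi''>0$. In this case, $\phi''(x)y^2=\lim_{t\to0}t^{-2}\Phi(x+ty,x)$ is convex in $(x,y)$. Its Hessian determinant is nonnegative, which means that $\phi''\phi''''\ge2(\phi''')^2$. Hence, $1/\phi''$ is concave.

For power functions, the next lemma amounts to the known fact that the logarithmic Sobolev inequality implies Beckner's inequalities \cite{Bec89,LaOl00}. We give a proof for general $\phi$ without claiming that the statement is new.

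\begin{lemma}\label{lem.phi}
Let $\mathrm{LSI}(\lambda)$ hold with $\lambda>0$. Let $\phi$ be smooth on $(0,\infty)$ such that $1/\phi''$ is positive and concave, and let $\Gamma'=\sqrt{\phi''}$. Then, for $f>0$,
$$
  2\lambda\cH^\phi(f|m)\le\cE(\Gamma(f),\Gamma(f))\le\cE(\phi'(f),f).
$$
\end{lemma}

\begin{proof}
The second inequality follows from $(\Gamma(a)-\Gamma(b))^2\le\Phi(a,b)$, which is the Cauchy--Schwarz inequality. For the first one, set $g=\Gamma(f)$, $\Psi=\Gamma^{-1}$, and $\zeta=\Psi'=\phi''(\Psi)^{-1/2}$. The function $\zeta$ is positive and concave, since $\zeta'=\frac12(1/\phi'')'(\Psi)$ is nonincreasing. For $y_0\in[\min g,\max g]$, we define
$$
  \beta=\frac{\zeta'(y_0)}{\zeta(y_0)},\quad l(y)=1+\beta(y-y_0)\ge\frac{\zeta(y)}{\zeta(y_0)}>0.
$$
The sum $\sum_x(g_x-y_0)(1+l(g_x))m_x$ depends continuously on $y_0$. It is nonnegative for $y_0=\min g$ and nonpositive for $y_0=\max g$. We fix $y_0$ such that it vanishes. Multiplying by $\beta$, we obtain $\sum_xl(g_x)^2m_x=1$.

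The function $\zeta'l-\beta\zeta$ vanishes at $y_0$ and has the derivative $\zeta''l\le0$. Thus, $\zeta/l$ is nondecreasing to the left of $y_0$ and nonincreasing to the right. With $a=\Psi(y_0)$, this gives
\begin{equation}\label{6.breg}
  \phi(\Psi(y))-\phi(a)-\phi'(a)(\Psi(y)-a)
  =\int_{y_0}^y\int_{y_0}^s\frac{\zeta(s)}{\zeta(r)}\dd r\,\dd s
  \le\int_{y_0}^y\int_{y_0}^s\frac{l(s)}{l(r)}\dd r\,\dd s.
\end{equation}
We set $y=g_x$ and average with respect to $m$. By the convexity of $\phi$, the average of the left-hand side is at least $\cH^\phi(f|m)$. If $\beta\ne0$, the right-hand side of \eqref{6.breg} equals $(l^2\log l^2-l^2+1)(y)/(4\beta^2)$, and hence
$$
  \cH^\phi(f|m)\le\frac{\Ent_m(l(g)^2)}{4\beta^2}\le\frac{\cE(g,g)}{2\lambda}.
$$
If $\beta=0$, it equals $(y-y_0)^2/2$, and $y_0$ is the mean of $g$. Then the claim follows from PI$(\lambda)$.
\end{proof}

The lemma proves \eqref{3.csi}. Since $(\dd/\dd t)\cH^\phi(S_tf|m)=-\cE(\phi'(S_tf),S_tf)$, estimate \eqref{1.decay} follows for $f>0$, and for $f\ge0$ by continuity. This completes the proof of Theorem \ref{thm.main}.

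\subsection{Optimality of the rate}

We prove Theorem \ref{thm.opt}. After the scaling of Remark \ref{rem.scale}, the limit $h\to0$ becomes the limit $L\to0$ with $\kappa/L\in(0,1)$ fixed. For small $L$, the number $\lambda=\kappa-\eps\sqrt L/60$ is positive. Suppose that PI$(\lambda)$ holds for all $d$, $K$, and all potentials satisfying (A2) and $M\le4\eps$. This class is closed under the addition of linear functions, so Lemma \ref{lem.bary} applies.

{\em Step 1: The potential.} Let $\psi(r)=1$ for $|r|\le1/4$ and $\psi(r)=\sin(2\pi|r|)$ otherwise. The function
$$
  w(r)=\frac\eps4r^2+c\psi(r),\quad c=\frac\eps{8\pi^2},
$$
is even, belongs to $C^{1,1}$, and satisfies $0\le w''\le\eps$. We take $K=n+\frac12$, so that $\K=\{-n,\ldots,n\}^d$, and
$$
  V(x)=\frac\kappa2|x|^2+\sum_{j=1}^dw(x_j-\langle x\rangle)-\frac{\kappa d}{24},\quad\langle x\rangle=\frac1d\sum_{j=1}^dx_j.
$$
Since $x\mapsto(x_j-\langle x\rangle)_j$ is an orthogonal projection, (A2) holds. Furthermore, $|\pa_j\pa_\ell V|\le2\eps/d$ for $j\ne\ell$, so that $M\le4\eps$ by Remark \ref{rem.M}.

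A bar over a function of one variable denotes its average over $[r-\frac12,r+\frac12]$. Set $v(r)=\kappa r^2/2+\bar w(r)$. The function $w$ is locally Lipschitz continuous, and $\int_C|\langle s\rangle|\dd s\le d^{-1/2}$. Therefore, for $u\in\{0,\frac12\}$ and $x\in\K$,
\begin{equation}\label{6.mf}
  \bar V(x)=\frac{\kappa du^2}2+\sum_{j=1}^dv(x_j-u)+O\big(d|\langle x\rangle-u|+\sqrt d\big),
\end{equation}
with a constant that does not depend on $d$ or $x$.

{\em Step 2: The limit $d\to\infty$.} Define
$$
  \Sigma_0^n=\sum_{k=-n}^ne^{-v(k)},\quad\Sigma_{1/2}^n=\sum_{k=-n+1}^ne^{-v(k-1/2)}.
$$
By symmetry, $\bc(m)=0$. By Lemma \ref{lem.bary} and Chebyshev's inequality, the set $\{\langle x\rangle^2\le2/(\lambda d)\}$ has measure at least $1/2$ under $m$. Hence, \eqref{6.mf} with $u=0$ gives $\log Z\le d\log\Sigma_0^n+O(\sqrt d)$.

Let $\nu=fm$ be the product measure whose factors assign the mass $e^{-v(k-1/2)}/\Sigma_{1/2}^n$ to $k=-n+1,\ldots,n$. Each factor has the mean $1/2$. Thus, $|\bc(\nu)|^2=d/4$, and the mean of $|\langle x\rangle-\frac12|$ under $\nu$ is $O(d^{-1/2})$. Lemma \ref{lem.bary} and \eqref{6.mf} with $u=1/2$ show that
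$$
  \frac{\lambda d}8\le\Ent_m(f)=\sum_x\nu_x\big(\log\nu_x+\bar V(x)\big)+\log Z
  \le\frac{\kappa d}8+d\log\frac{\Sigma_0^n}{\Sigma_{1/2}^n}+O(\sqrt d).
$$
We divide by $d$ and let first $d\to\infty$ and then $n\to\infty$:
\begin{equation}\label{6.up}
  \lambda\le\kappa-8\log\frac{\Sigma_{1/2}}{\Sigma_0},\quad\Sigma_u:=\sum_{k\in\Z}e^{-v(k-u)}.
\end{equation}

{\em Step 3: The limit $L\to0$.} Up to an additive constant, which cancels in \eqref{6.up} and which we drop, $v(r)=qr^2/2+c\bar\psi(r)$ with $q=(\kappa+L)/2$. We compute
$$
  \bar\psi(0)=\frac12+\frac1\pi,\quad\bar\psi\Big(\pm\frac12\Big)=\frac14-\frac1{2\pi},\quad\bar\psi(r)=0\quad\mbox{for }|r|\ge1.
$$
Poisson's summation formula gives $\sum_ke^{-q(k-u)^2/2}=\sqrt{2\pi/q}\,(1+O(e^{-2\pi^2/q}))$. It follows that
$$
  \Sigma_0=\sqrt{\frac{2\pi}q}-c\Big(\frac12+\frac1\pi\Big)+o(L),\quad
  \Sigma_{1/2}=\sqrt{\frac{2\pi}q}-c\Big(\frac12-\frac1\pi\Big)+o(L).
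$$
Using $q\ge L/2$, we find that
$$
  8\log\frac{\Sigma_{1/2}}{\Sigma_0}=(1+o(1))\frac{16c}\pi\sqrt{\frac q{2\pi}}\ge(1+o(1))\frac{\eps\sqrt L}{\pi^{7/2}}.
$$
As $\pi^{7/2}<55$, this contradicts \eqref{6.up} for all sufficiently small $L$. \qed

\begin{remark}[Point values instead of cell averages]\label{rem.point}\rm
Suppose that $V^h(i)$ is replaced by $V(i)$ in \eqref{1.L}. Steps 1 and 2 remain valid with $w$ in place of $\bar w$, without the constant $\kappa d/24$, and with $\psi(r)=\cos(2\pi r)$. Then $8\log(\Sigma_{1/2}/\Sigma_0)=16c+o(L)=2\eps/\pi^2+o(L)$. Thus, for small $h$, no positive number larger than $\kappa-(L-\kappa)/5$ bounds the spectral gap from below uniformly in $d$, $K$, and $V$. In particular, Theorem \ref{thm.gap} is false for this variant of the scheme.
\qed\end{remark}

\section{Proof for discrete-time Markov chains}\label{sec.proofs2}

We prove Theorem \ref{thm.euler}. As in Section \ref{sec.phi}, we may assume that $f>0$ and that $\phi$ is smooth with $1/\phi''$ positive and concave. By the condition on $\tau$, the value $Pf(x)$ is a convex combination of $f_x$ and the midpoints $(f_x+f_{\gamma x})/2$, where the midpoints have the weights $2\tau c(x,\gamma)$. Jensen's inequality and reversibility give
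\begin{equation}\label{7.jensen}
  \cH^\phi(f|m)-\cH^\phi(Pf|m)\ge2\tau\sum_{\{x,y\}}\sqrt{m_xm_y}\,\Big(\phi(f_x)+\phi(f_y)-2\phi\Big(\frac{f_x+f_y}2\Big)\Big).
\end{equation}
Let $0<a<b$ and $r=(b-a)/2$. The functions $\psi_1(s)=s\phi''(a+s)$ and $\psi_2(s)=s\phi''(b-s)$ are nondecreasing on $[0,r]$, because $1/\phi''$ is positive and concave. Chebyshev's integral inequality and the Cauchy--Schwarz inequality yield
\begin{align*}
  \Gamma(b)-\Gamma(a)&=\int_0^r\frac{\sqrt{\psi_1}+\sqrt{\psi_2}}{\sqrt s}\dd s
  \le\frac2{\sqrt r}\int_0^r\big(\sqrt{\psi_1}+\sqrt{\psi_2}\big)\dd s\\
  &\le\Big(8\int_0^r(\psi_1+\psi_2)\dd s\Big)^{1/2}
  =\sqrt8\,\Big(\phi(a)+\phi(b)-2\phi\Big(\frac{a+b}2\Big)\Big)^{1/2}.
\end{align*}
Hence, the right-hand side of \eqref{7.jensen} is at least $\tau\cE(\Gamma(f),\Gamma(f))/4$. By Theorem \ref{thm.main} and Lemma \ref{lem.phi},
$$
  \cH^\phi(Pf|m)\le\Big(1-\frac{\lambda_h\tau}2\Big)\cH^\phi(f|m),
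$$
and the result follows by iteration. \qed

\end{document}
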